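\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}^4}
\newcommand{\cB}{\mathcal{B}^4}
\newcommand{\cC}{\mathcal{C}^4}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Smoothings and the genus of Lefschetz fibrations]{Rational homology disk smoothings and the genus of Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every resolution graph admitting a rational homology disk smoothing, we determine the least genus of a mapping class group relation that replaces the minimal resolution by a rational homology ball. It is $0$ if the graph has no bad vertex, $2$ for one of the three $4$-legged families, and $1$ in all other cases. We give explicit genus-$1$ relations for the other two $4$-legged families. For the exceptional family, the Milnor fiber admits no positive allowable Lefschetz fibration of genus less than $2$.
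\end{abstract}

\maketitle

\section{Introduction}

A rational blowdown \cite{FS,SSW} removes the minimal resolution of a normal surface singularity from a $4$-manifold and glues in the Milnor fiber of a rational homology disk ($\Q$HD) smoothing. The singularities that have such a smoothing are now known. Bhupal and Stipsicz \cite{BS} classified the star-shaped resolution graphs, and Beke, Park, Shin and Stipsicz \cite[Corollary 1.2]{BPSS} recently excluded all graphs with more than one node. The list consists of the linear graphs of the cyclic quotients $\frac1{n^2}(1,na-1)$, the ten $3$-legged families (a)--(j) of \cite[Figure 1]{Choi}, and the three $4$-legged families of Figure~\ref{graphs}.

A vertex of weight $-w$ is \emph{bad} if $w$ is smaller than its valence. The bad vertices on the list are the central $(-2)$-vertices of (d)--(j) and the central $(-3)$-vertices of the $4$-legged graphs. In each of these graphs, all legs except the \emph{long leg} are single vertices.

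\begin{figure}[ht]
\begin{tikzpicture}[scale=0.9,font=\footnotesize]
\draw (-1.3,0)--(1.9,0) (2.7,0)--(6,0) (0,-1)--(0,1);
\foreach \x/\y in {-1.3/0,0/0,0/1,0/-1,1.3/0,3.3/0,4.6/0,6/0} \fill (\x,\y) circle (2pt);
\node at (2.3,0){$\cdots$};
\node[above] at (-1.3,0){$-m_1$};
\node[right] at (0,1){$-m_2$};
\node[right] at (0,-1){$-m_3$};
\node[above right] at (0,0){$-3$};
\node[above] at (1.3,0){$-2$};
\node[above] at (3.3,0){$-2$};
\node[above] at (4.6,0){$-m_4$};
\node[above] at (6,0){$-(p+2)$};
\node[below] at (2.3,-0.05){$\underbrace{\hspace{1.8cm}}_{p}$};
\end{tikzpicture}
\caption{The graphs $\cA_p$, $\cB_p$, $\cC_p$ $(p\ge0)$, for which $(m_1,m_2,m_3;m_4)$ is $(3,3,3;4)$, $(2,4,4;3)$, $(2,3,6;2)$ respectively}
\label{graphs}
\end{figure}

Our subject is the description of these surgeries by monodromy substitution. Let $\Sigma$ be a compact surface with nonempty boundary. A word $W$ of right-handed Dehn twists along homologically nontrivial curves in $\Sigma$ defines a positive allowable Lefschetz fibration (PALF) over the disk. Its total space $X_W$ is a Stein filling of the contact structure supported by the boundary open book \cite{AO}. A \emph{$\Q$HD relation} for a graph $\Gamma$ is an equality $W=W'$ of two such words in the mapping class group of $\Sigma$, where $X_W$ is diffeomorphic to the minimal resolution and $X_{W'}$ is a rational homology ball. All diffeomorphisms preserve orientation. Let $g(\Gamma)$ be the least genus of a surface carrying a $\Q$HD relation for $\Gamma$.

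The lantern relation is a $\Q$HD relation for a single $(-4)$-vertex \cite{EG}. Endo, Mark and Van Horn-Morris \cite{EMV} found planar relations for the linear graphs and for (a)--(c), and Choi \cite[Theorem 1.1]{Choi} found genus-$1$ relations for (d)--(j). For the $4$-legged graphs, Choi noted that the minimal resolution still carries a genus-$1$ PALF \cite[Remark 2.1]{Choi}, but gave no relation. One might therefore expect that genus $1$ always suffices. We show that it does, except for exactly one family.

\begin{thm}\label{main}
Let $\Gamma$ be the minimal resolution graph of a normal surface singularity admitting a $\Q$HD smoothing. Then
\[
g(\Gamma)=\begin{cases}
0&\text{if $\Gamma$ has no bad vertex,}\\
2&\text{if $\Gamma=\cC_p$ for some $p\ge0$,}\\
1&\text{otherwise.}
\end{cases}
\]
The minimum is attained by a relation whose open book supports the Milnor fillable contact structure. Unless $\Gamma$ is $\cA_p$ or $\cB_p$, one can take $X_{W'}$ to be the Milnor fiber of any prescribed $\Q$HD smoothing.
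\end{thm}

The lower bound for $\cC_p$ holds for the rational homology ball alone, whether or not its open book extends over the resolution.

\begin{thm}\label{obstruction}
No rational homology ball whose oriented boundary is the link of $\cC_p$ admits a PALF of genus at most $1$, whatever the number of boundary components of the fiber. The least genus of a PALF on the Milnor fiber of a $\Q$HD smoothing of type $\cC_p$ is exactly $2$.
\end{thm}

We know of no earlier example of a Stein domain for which genus $1$ can be excluded. By Wendl's theorem \cite{Wendl}, every Stein filling of a planar contact manifold has a planar PALF. Theorem~\ref{obstruction} shows that the analogous statement fails in genus $1$, since these links have support genus $1$ (Remark~\ref{support}). It does not address the open question of whether support genus can exceed $1$ \cite[Question 5.11]{MRW}.

The proofs are arranged as follows. In Section~\ref{relations} we first use holomorphic functions to obtain relations involving the Milnor fibers; these have genus $2$ in the $4$-legged case. We then construct genus-$1$ relations for $\cA_p$ and $\cB_p$ by lantern and daisy substitutions. In Section~\ref{lower} we embed a hypothetical genus-$1$ PALF in a blown-up elliptic surface and replace the ball by the resolution. The exceptional classes then become pseudoholomorphic curves, whose intersection numbers give a contradiction.

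\begin{remark}
Choi \cite[Remark 1.1]{Choi} left open whether his balls for (h), (i) and (j) are Milnor fibers. Theorem~\ref{main} provides genus-$1$ relations that do give the Milnor fibers, but we do not compare them with his words. For $\cA_p$ and $\cB_p$, our genus-$1$ relations give Stein rational homology ball fillings of the Milnor fillable contact structure, and we do not prove that these are Milnor fibers. For the Milnor fibers of these two families, we show only that the least genus of a PALF is $1$ or $2$.
\end{remark}

\section{Monodromy relations}\label{relations}

Write $X_\Gamma$ for the minimal resolution, $Y_\Gamma$ for its boundary, $\xi_\Gamma$ for the Milnor fillable contact structure, and $-w_v$ for the weight of a vertex $v$. Recall that a Stein filling determines the invariant $\theta=c_1^2-2\chi-3\sigma$ of the contact structure on its boundary. For a rational homology ball, $\theta=-2$.

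We use the following theorem of Cavallo and Matkovi\v c \cite[Theorem 1.1]{CM}. If $\Gamma$ is a negative definite star-shaped graph with all $w_v\ge2$, then every fillable contact structure on $Y_\Gamma$ arises by Legendrian surgery on a Legendrian realization of $\Gamma$, and it is determined up to isotopy by the rotation numbers. The argument for the next lemma appears in \cite[Section 2]{ACM}.

\begin{lem}\label{contact}
Let $\Gamma$ be a $3$-legged or $4$-legged graph on the list. A Stein fillable contact structure on $Y_\Gamma$ with $\theta=-2$ is isotopic to $\xi_\Gamma$, up to coorientation.
\end{lem}

\begin{proof}
Let $Q$ be the intersection matrix and let $k=(w_v-2)_v$. A vector $r$ of rotation numbers satisfies $|r_v|\le k_v$ and gives $\theta=r^TQ^{-1}r+|\Gamma|-2$. Since $\xi_\Gamma$ is filled by a $\Q$HD smoothing, $k^TQ^{-1}k+|\Gamma|=0$. Thus $\theta=-2$ means that $(k+r)^TQ^{-1}(k-r)=0$. All entries of $Q^{-1}$ are negative, so $r=\pm k$. These two vectors give conjugate structures, and $\xi_\Gamma$ is one of them.
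\end{proof}

Reversing the orientations of both the fiber and the base of a PALF reverses the coorientation, so we ignore this ambiguity from now on.

\begin{remark}\label{support}
The genus-$1$ PALF on a $4$-legged resolution in \cite[Remark 2.1]{Choi} satisfies the adjunction equality at each vertex, so it has $\theta=-2$. By Lemma~\ref{contact}, it induces $\xi_\Gamma$. On the other hand, $\xi_\Gamma$ is not planar when $\Gamma$ has a bad vertex, by Ghiggini, Golla and Plamenevskaya \cite{GGP}.
\end{remark}

The next proposition applies the standard construction of Milnor open books \cite{CNP}.

\begin{prop}\label{milnor}
For every $\Q$HD smoothing with graph $\Gamma$, there is a $\Q$HD relation $W=W'$ whose open book supports $\xi_\Gamma$ and for which $X_{W'}$ is the Milnor fiber. Its genus is $0$ if $\Gamma$ has no bad vertex, and $n-2$ if $\Gamma$ has $n$ legs and a bad vertex.
\end{prop}

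\begin{proof}
Define a cycle $Z=\sum \mu_vE_v$ on the resolution as follows. If there is no bad vertex, put all $\mu_v=1$. Otherwise put $\mu_v=2$ on the central vertex and on the maximal initial string of $(-2)$-vertices of the long leg that omits the end of the leg, and put $\mu_v=1$ elsewhere. Then $n_v=-Z\cdot E_v\ge0$ for all $v$. The singularity is rational, so $\mathcal O(-Z)$ is globally generated \cite{Lipman}. Hence there is a function $f$ whose divisor is $Z$ together with disjoint transverse disks, $n_v$ of which meet $E_v$. Its Milnor open book supports $\xi_\Gamma$ \cite{CNP}.

Let $\delta_v$ be the valence of $v$. The page has $\sum n_v$ boundary components and Euler characteristic $\sum\mu_v(2-\delta_v-n_v)$. Its genus $g$ therefore satisfies
\[
2-2g=\sum\mu_v(2-\delta_v)-\sum(\mu_v-1)n_v .
\]
The right side is $2$ in the first case and $(4-n)-(n-2)$ in the second.

Given any smoothing, extend $f$ to its total space and restrict it to a nearby fiber. Adding a small generic linear function makes the critical points nondegenerate, with distinct critical values. Inside a Milnor ball and over a small disk, we obtain a Lefschetz fibration on the Milnor fiber. Its boundary open book is that of $f$, because the perturbation is small along the boundary. It is allowable, because a Stein surface contains no compact curve. Apply this both to the $\Q$HD smoothing and to a smoothing on the Artin component. The Milnor fiber of the latter is diffeomorphic to $X_\Gamma$, by simultaneous resolution \cite{Artin}.
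\end{proof}

We turn to the genus-$1$ relations for $\cA_p$ and $\cB_p$. A curve $x$ and its right-handed twist $t_x$ are denoted by the same letter, as are a hole and the twist along its boundary. Products act from right to left, and a right-handed twist turns curves to the right. For a mapping class $f$ and a word $U$, the word $f(U)=fUf^{-1}$ is obtained by applying $f$ to each letter.

Let $S$ be the five-holed torus in Figure~\ref{torus}. It has vertical curves $a_1,\dots,a_4$ and horizontal curves $b,b'$, with $b'$ below $b$. We call the thin annulus between $b$ and $b'$ the \emph{strip}. The hole $D$ lies in the strip, just to the left of $a_1$. The holes $A,B,C$ lie outside the strip, in a horizontal row, between consecutive $a_i$. The hole $O$ lies outside the strip, between $a_4$ and $a_1$. The curves $s_1$ and $s_2$ surround the horizontal segments $AB$ and $BC$. Put
\[
\phi=b\,a_1a_2\,b'\,a_3a_4 .
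\]

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.57,font=\footnotesize]
\foreach \s in {0,10}{
\begin{scope}[shift={(\s,0)}]
\draw[gray] (0,0) rectangle (9,4.6);
\foreach \x/\y/\n in {1.2/3.3/D,1.2/1.2/O,3.3/1.2/A,5.1/1.2/B,6.9/1.2/C}
 {\draw[fill=gray!20] (\x,\y) circle (0.36); \node at (\x,\y){$\n$};}
\end{scope}}
\foreach \x/\i in {2.4/1,4.2/2,6/3,7.8/4} \draw (\x,0) node[below]{$a_{\i}$} --(\x,4.6);
\draw (0,3.95) node[left]{$b$}--(9,3.95);
\draw (0,2.65) node[left]{$b'$}--(9,2.65);
\draw[red,rounded corners=6pt] (2.7,0.65) rectangle (5.7,1.75);
\draw[blue,rounded corners=6pt] (4.5,0.5) rectangle (7.5,1.9);
\node[red] at (3.3,2.1){$s_1$};
\node[blue] at (6.9,2.25){$s_2$};
\begin{scope}[shift={(10,0)}]
\draw[red,rounded corners=4pt] (6,4.6)--(6,3.8)--(0.6,3.8)--(0.6,2.8)--(6,2.8)--(6,0) node[below]{$\pi(a_3)$};
\draw[blue,rounded corners=4pt] (0,2.45)--(4.3,2.45)--(4.3,0.45)--(7.7,0.45)--(7.7,2.45)--(9,2.45) node[right]{$\rho(b')$};
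\end{scope}
\end{tikzpicture}
\caption{Curves on $S$; opposite sides of each rectangle are identified}
\label{torus}
\end{figure}

To \emph{split} a hole $P$ into $P_1,\dots,P_k$ is to glue into it a disk with $k$ holes. The letter $P$ then denotes the gluing curve. We define the fiber $\Sigma$ and the word $W$ as follows.
\begin{itemize}
\item For $\cB_p$, split $A$ into $A_1,A_2$ and $C$ into $C_1,C_2$. Put $D_0=D$, split $D_0$ into $D_1,\dots,D_{p+1}$, and set
\[
W=(b')^p\,\phi\;A_1A_2\,B^2\,C_1C_2\,D_0D_1\cdots D_{p+1}.
\]
\item For $\cA_p$, split $B$ into $B_1,B_2$ and $D$ into $H,D_0$. Split $D_0$ into $D_1,\dots,D_{p+1}$, and set
\[
W=(b')^p\,\phi\;A\,B\,B_1B_2\,C\,H\,D_0D_1\cdots D_{p+1}.
\]
\end{itemize}
In both cases $\Sigma$ has genus $1$ and $b_1(\Sigma)=p+8$. These fibrations are of the type proposed in \cite[Remark 2.1]{Choi}, and the next proof follows \cite[Proposition 2.1]{Choi}.

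\begin{prop}\label{plumbing}
In both cases $X_W$ is diffeomorphic to $X_\Gamma$.
\end{prop}

\begin{proof}
The surface $\Sigma$ is a plumbing of two planar surfaces along a rectangle. The first, $\Sigma_1$, is a neighborhood of the region from $a_1$ to $a_4$ containing $A,B,C$. The second, $\Sigma_2$, is a neighborhood of the strip. Let $c_0$ be the copy of $b'$ inside $\phi$, let $c_1,\dots,c_p$ be the other copies of $b'$, and let $c_{p+1}=b$. Place these curves in this order from bottom to top.

The vanishing cycles belonging to each $\Sigma_i$ are disjoint. Apart from boundary collars, they cut it into planar regions, one with $w_v$ boundary curves for each vertex $v$. The regions in $\Sigma_1$ correspond to the short legs and to the central vertex, whose region is bounded by $a_2,a_3,B$. The regions in $\Sigma_2$ correspond to the long leg, beginning with the region between $c_0$ and $c_1$.

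In the Kirby diagram of $X_W$, slide one boundary curve of each region over the others, as for a planar plumbing \cite{GM}. This produces unknots of framing $-w_v$ that avoid the $1$-handles. Two unknots from the same $\Sigma_i$ are clasped exactly when their regions share a curve. The remaining $2$-handles, namely $a_1$, $c_0$ and one boundary-parallel curve for each hole other than $O$, cancel the $1$-handles.

Curves from different $\Sigma_i$ cross only over the rectangle, at heights given by their order in $W$. The curves $c_1,\dots,c_{p+1}$ lie on one side of all the $a_i$, whereas $c_0$ lies between $a_1,a_2$ and $a_3,a_4$. So the only further clasp joins the unknots of the regions between $a_2,a_3$ and between $c_0,c_1$. The result is the plumbing diagram of $\Gamma$.
\end{proof}

It remains to rewrite $W$ as a word $W'$ of $p+8$ right-handed twists. Then $X_{W'}$ has Euler characteristic $1$, has no handles of index greater than $2$, and is bounded by a rational homology sphere. It is therefore a rational homology ball. In particular, its vanishing cycles form a basis of $H_1(\Sigma;\Q)$, so the fibration is allowable.

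\subsection{Substitutions common to both families}

We use three standard relations.
\begin{itemize}
\item \emph{Braid.} If $x$ and $y$ meet once, then $t_xt_y(x)=y$.
\item \emph{Lantern.} Let $x,y$ be curves in a four-holed sphere with geometric intersection number $2$. Then the product of the four boundary twists is $x\,z\,y$ for a suitable curve $z$. The curves $x,y,z$ realize the three partitions of the boundary into pairs.
\item \emph{Daisy} \cite{EMV}. In a sphere with boundary components $d_0,\dots,d_n$, choose disjoint arcs from $d_0$ to the other components. Let $x_i$ surround $d_0$, $d_i$ and the arc between them. When the arcs are numbered in the appropriate cyclic order, $d_0^{\,n-2}d_1\cdots d_n=x_1\cdots x_n$. We call $d_0$ the center.
\end{itemize}
The interior twists in the last two relations may be permuted cyclically. The following use of the daisy relation occurs repeatedly in \cite{Choi}.

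\begin{lem}\label{split}
Suppose that curves $x,y$ and a hole $P$ bound a pair of pants, and split $P$ into $P_1,\dots,P_k$. Then $x^{k-1}y\,P_1\cdots P_kP^{-1}$ is a product of $k$ right-handed twists. The factor $P_1\cdots P_kP^{-1}$ commutes with all twists along curves in the unsplit surface.
\end{lem}

\begin{proof}
Apply the daisy relation with center $x$, choosing the arc from $x$ to $y$ inside the pair of pants. The curve associated with this arc is $P$. Put it last and cancel it. The second assertion holds because the supports are disjoint.
\end{proof}

Define
\[
\pi=t_{b'}^{-1}t_b,\qquad \rho=t_{a_2}t_{a_4}^{-1},\qquad \lambda=t_{a_3}^{-1}t_{a_4}^{-1},\qquad
\mu=t_{\pi(a_3)}t_{a_3}^{-1},\qquad \nu=t_{\pi(a_2)}^{-1}t_{a_2}.
\]
We need two facts that can be read from Figure~\ref{torus}.
\begin{enumerate}
\item[(G1)] The curve $\pi(a_i)$ is obtained from $a_i$ by pushing a finger to the left, inside the strip, until it surrounds $D$. It is thus disjoint from $a_j$ for $j\ge i$. The curves $\pi(a_1),a_3,s_1,D$ bound a four-holed sphere in which $a_1$ and $\pi(a_3)$ have intersection number $2$.
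\item[(G2)] The curves $\rho(b)$ and $\rho(b')$ are obtained from $b$ and $b'$ by pushing a finger downwards until it surrounds $s_2$. The curves $b,\rho(b'),s_2,D$ bound a four-holed sphere in which $b'$ and $\rho(b)$ have intersection number $2$.
\end{enumerate}
The braid relation and (G1) give
\begin{align}
\phi(a_2)&=t_bt_{a_1}t_{a_2}t_{b'}(a_2)=t_bt_{a_1}(b')=t_bt_{b'}^{-1}(a_1)=\pi(a_1),\label{e1}\\
\phi(\pi(a_2))&=t_bt_{a_1}t_{a_2}t_b(a_2)=t_bt_{a_1}(b)=a_1,\label{e2}\\
\mu(b)&=\pi t_{a_3}\pi^{-1}t_b(a_3)=\pi t_{a_3}t_{b'}(a_3)=\pi(b')=b'.\label{e3}
\end{align}

Choose lantern relations
\[
a_1a_3AB=s_1u_1a_2,\qquad a_2a_4BC=s_2a_3u_2 .
\]
By the partition property, $u_1,a_3,A$ bound a pair of pants, and so do $u_2,a_2,C$. Put $u_2'=t_{\lambda(b')}^{-1}(u_2)$. Since $s_1$ commutes with $b$ and $s_2$ commutes with $a_2$, we have
\begin{equation}\label{first}
\begin{split}
\phi\,AB^2C&=b\,(a_1a_3AB)(a_2a_4BC)\,\lambda(b')\\
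&=s_1\,b\,u_1\,s_2\,a_2a_3\,u_2\,\lambda(b')\\
&=s_1\,t_b(u_1)\cdot\underline{b\,s_2\,\rho(b')}\cdot a_2a_3\,u_2'.
\end{split}
\end{equation}
The underlined part will be treated differently in the two families. After that, both use the following substitution. By (G1), there is a curve $z_1$ with
\begin{equation}\label{fourth}
\pi(a_1)\,D\,s_1\,a_3=a_1\,z_1\,\pi(a_3).
\end{equation}

\begin{lem}\label{exchange}
Let $\Phi$ be a mapping class of $S$, possibly with some holes split, that acts on curves in $S$ as $\phi$ does. If $\Phi=D\,s_1\,U\,a_2a_3\,V$ for words $U$ and $V$, then
\[
\Phi=z_1\,\mu(U)\,\pi(a_3)\,\pi(a_2)\,\nu(V).
\]
\end{lem}

\begin{proof}
Put $T=t_{a_3}^{-1}(U)\,t_{a_2}(V)$, so that $\Phi=D\,s_1\,a_3\,T\,a_2$. By \eqref{e1} and \eqref{fourth},
\[
\Phi=\pi(a_1)\,\Phi\,a_2^{-1}=\pi(a_1)\,D\,s_1\,a_3\,T=a_1\,z_1\,\pi(a_3)\,T.
\]
By \eqref{e2}, we get $\Phi=a_1^{-1}\,\Phi\,\pi(a_2)=z_1\,\pi(a_3)\,T\,\pi(a_2)$. Moving $\pi(a_3)$ past $t_{a_3}^{-1}(U)$, and $\pi(a_2)$ past $t_{a_2}(V)$, gives the stated word.
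\end{proof}

\subsection{Relations for the $\cB$ family}

Let $\Phi=\phi\,AB^2C\,D^2$. Then
\[
W=(b')^p\,\Phi\cdot(A_1A_2A^{-1})(C_1C_2C^{-1})(D_1\cdots D_{p+1}D^{-1}).
\]
By (G2), there is a curve $z_2$ with $b\,s_2\,\rho(b')\,D=b'\,z_2\,\rho(b)$. Substituting this in \eqref{first} and applying Hurwitz moves, we find
\begin{align*}
\Phi&=D\,s_1\,t_b(u_1)\,b'\,z_2\,\rho(b)\,a_2a_3\,u_2'\\
&=D\,s_1\cdot b'\,\pi(u_1)\,z_2\cdot a_2a_3\cdot\lambda\pi\lambda^{-1}(u_2)\,\lambda(b).
\end{align*}
Lemma~\ref{exchange} now gives a word of length $8$:
\begin{equation}\label{relB}
\Phi=z_1\cdot\mu(b')\cdot\mu\pi(u_1)\cdot\mu(z_2)\cdot\pi(a_3)\cdot\pi(a_2)\cdot\nu\lambda\pi\lambda^{-1}(u_2)\cdot\nu\lambda(b).
\end{equation}
By (G1), $\mu$ fixes $\pi(a_3)$, and both $\lambda$ and $\nu$ fix $\pi(a_2)$. We obtain three pairs of pants.
\begin{itemize}
\item The third and fifth curves are the images of $u_1,a_3$ under $\mu\pi$. They bound a pair of pants with $A$.
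\item The sixth and seventh curves are the images of $a_2,u_2$ under $\nu\lambda\pi\lambda^{-1}$. They bound a pair of pants with $C$.
\item Let $y=\mu(b')$ be the second curve. By \eqref{e3}, the curves $b',y$ are the images of $b,b'$ under $\mu$. They bound a pair of pants with $D$.
\end{itemize}
Use Hurwitz moves that change only the first and fourth letters to bring $y$ to the front and to make the third and fifth letters adjacent. Lemma~\ref{split} with $k=2$ absorbs the factors $A_1A_2A^{-1}$ and $C_1C_2C^{-1}$ without changing the length. With $k=p+1$, it replaces $(b')^p\,y\,D_1\cdots D_{p+1}D^{-1}$ by $p+1$ right-handed twists. The resulting word $W'$ has length $p+8$.

\subsection{Relations for the $\cA$ family}

Let $\Phi=\phi\,AB^2C\,H\,D_0^2$. Then
\[
W=(b')^p\,\Phi\cdot(B_1B_2B^{-1})(D_1\cdots D_{p+1}D_0^{-1}).
\]
By (G2), the curves $b,s_2,\rho(b'),H,D_0$ bound a five-holed sphere. Apply the daisy relation with center $D_0$, choosing the arc to $H$ inside $D$. It reads
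\[
D_0^2\;b\,s_2\,\rho(b')\,H=D\,x_1x_2x_3 ,
\]
where one of the $x_i$, say $x$, bounds a pair of pants with $b$ and $D_0$. By \eqref{first}, we have $\Phi=D\,s_1\cdot t_b(u_1)\,x_1x_2x_3\cdot a_2a_3\cdot u_2'$. Lemma~\ref{exchange} again gives a word of length $8$:
\begin{equation}\label{relA}
\Phi=z_1\cdot\mu t_b(u_1)\cdot\mu(x_1)\,\mu(x_2)\,\mu(x_3)\cdot\pi(a_3)\cdot\pi(a_2)\cdot\nu(u_2').
\end{equation}
The adjacent letters $\pi(a_3),\pi(a_2)$ bound a pair of pants with $B$, so Lemma~\ref{split} absorbs $B_1B_2B^{-1}$. By \eqref{e3}, the curves $b'$ and $y=\mu(x)$ bound a pair of pants with $D_0$. Bring $y$ to the front and apply Lemma~\ref{split} to $(b')^p\,y\,D_1\cdots D_{p+1}D_0^{-1}$. The resulting word $W'$ has length $p+8$.

\section{An obstruction for the $\cC$ family}\label{lower}

Fix $\Gamma=\cC_p$, and write $X=X_\Gamma$ and $Y=Y_\Gamma$. Suppose that a rational homology ball $M$ with boundary $Y$ has a PALF of genus at most $1$. After positive stabilizations, we may assume that the fiber $\Sigma$ has genus $1$ and $r\ge3$ boundary components. By Lemma~\ref{contact}, the boundary open book supports $\xi_\Gamma$. We will derive a contradiction. Throughout, we identify homology and cohomology classes by Poincar\'e duality.

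\subsection{Closing up the fibration}

We complete the monodromy in the manner of Akbulut and Ozbagci \cite{AO2}, keeping track of one section for each boundary component.

\begin{lem}\label{cap}
There is a concave symplectic filling $P$ of $(Y,\xi_\Gamma)$ containing a symplectic torus $F$ of square $0$ and disjoint symplectic spheres $\sigma_1,\dots,\sigma_r$, each meeting $F$ once, with the following properties.
\begin{enumerate}
\item The symplectic form is exact outside a regular neighborhood of $F\cup\bigcup\sigma_j$.
\item $\widehat M=M\cup P$ is diffeomorphic to $E(n)\,\#\,k\overline{\mathbb{CP}}{}^2$ with $n\ge2$. The class $F$ is the fiber class, and the exceptional classes $e_1,\dots,e_k$ satisfy $e_i\cdot F=0$ and $|e_i\cdot\sigma_j|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
A rational elliptic surface with twelve nodal fibers has infinitely many sections. Choose $r$ of them, perturb them so that they meet in positive double points on distinct regular fibers, and blow up these points. The monodromy of the resulting fibration expresses a product of positive powers of the boundary twists $\partial_j$ of $\Sigma$ as a positive word. This word consists of twelve nonseparating curves and some curves surrounding two holes.

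The product is central, and all nonseparating curves are equivalent under the mapping class group. So the product remains a positive word after multiplication by the inverse of any nonseparating twist. Nonseparating twists and boundary twists generate the group. Hence, if $W'$ is the monodromy of $M$, there is an allowable positive word $V$ with at least $24$ nonseparating letters such that
\[
W'V=\partial_1^{n_1}\cdots\partial_r^{n_r},\qquad n_j\ge2 .
\]
Attaching Weinstein handles along $V$ gives an exact cobordism from $Y$ to the open book with this monodromy.

To cap that open book, take an elliptic curve $T$ and blow up $T\times\mathbb{CP}^1$ at $n_j$ points of $\{x_j\}\times\mathbb{CP}^1$ for $j=1,\dots,r$, all in distinct fibers over $\mathbb{CP}^1$. The proper transforms $\sigma_j$ and a regular fiber $F$ support an ample divisor. Its complement is the PALF with monodromy $\prod\partial_j^{n_j}$. A concave neighborhood of this divisor, glued to the cobordism, is the required $P$.

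Now $\widehat M$ is the closed genus-$1$ Lefschetz fibration with monodromy $W'V$, and the $\sigma_j$ are sections. Each separating vanishing cycle gives a $(-1)$-sphere in a fiber, which meets each section at most once. Blowing down these spheres leaves a relatively minimal genus-$1$ fibration with at least $24$ singular fibers. This is $E(n)$ with $n\ge2$ \cite[Chapter 8]{GS}.
\end{proof}

The Seiberg--Witten basic classes of $\widehat M$ have the form $mF\pm e_1\pm\dots\pm e_k$. Changing the signs changes the invariant at most by a sign \cite{GS}. The canonical class has invariant $\pm1$ \cite{Taubes1}. After choosing the signs of the $e_i$, we may therefore write
\begin{equation}\label{canonical}
K_{\widehat M}=mF+e_1+\dots+e_k ,
\end{equation}
and each class $K_{\widehat M}-2e_i$ has invariant $\pm1$.

The resolution $X$ is a strong symplectic filling of $\xi_\Gamma$ in which the exceptional spheres are symplectic \cite{PS}. Form the symplectic manifold $(\widehat X,\omega)=X\cup P$, with canonical class $K$. We denote the spheres in $X$ by the corresponding vertices $v$, and their union by $\Gamma$. Since $Y$ is a rational homology sphere,
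\[
H_2(\widehat M;\Q)=H_2(P;\Q)=\Gamma^\perp\subset H_2(\widehat X;\Q).
\]
Write $\bar x$ for the orthogonal projection of a class $x$ to $\Gamma^\perp$. Then $\bar K=K_{\widehat M}$ and $b^+(\widehat X)=2n-1>1$.

For a compatible almost complex structure $J$, call a class \emph{effective} if it is a sum of irreducible $J$-holomorphic curves with nonnegative integer multiplicities.

\begin{lem}\label{lift}
There are integral classes $\alpha_1,\dots,\alpha_k$ on $\widehat X$ with $\bar\alpha_i=e_i$ such that $K$ and all $\alpha_i$ are effective for every compatible $J$.
\end{lem}

\begin{proof}
Let $\mathfrak s$ be the canonical $\mathrm{spin}^c$ structure of $\widehat M$ twisted by $e_i$. Its restriction to $Y$ extends over the rational homology ball $M$, so its correction term is $0$. For a negative definite plumbing tree with at most one bad vertex, the correction term is the maximum of $(c_1^2+b_2)/4$ over all extensions to the plumbing \cite[Corollary 1.5]{OS}. Hence $\mathfrak s|_P$ extends to a structure $\mathfrak s'$ on $\widehat X$ with the same expected dimension as $\mathfrak s$, namely $0$.

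The link of a rational singularity is an $L$-space \cite{Nemethi}, and hence a monopole $L$-space \cite{KLT}. Suppose that two negative definite pieces with $b_1=0$ are exchanged along a monopole $L$-space. Then $\mathrm{spin}^c$ structures of expected dimension $0$ that agree on the complement have equal Seiberg--Witten invariants modulo $2$ \cite[Theorem 1]{Mi}. Thus $SW(\mathfrak s')\ne0$.

Write $\mathfrak s'$ as the canonical structure twisted by a class $\alpha_i$. Then $\bar\alpha_i=e_i$. By Taubes' theorem \cite{Taubes2}, on a symplectic $4$-manifold with $b^+>1$ every twisting class with nonzero invariant is effective for every compatible $J$. This applies to $\alpha_i$ and to $K$.
\end{proof}

\subsection{Curves meeting the plumbing}

Choose $J$ generic among the compatible structures for which $\Gamma$, $F$ and the $\sigma_j$ are holomorphic. An irreducible curve $R$ of geometric genus $g$ outside this configuration has nonnegative index, so $K\cdot R\le g-1$. By adjunction, either $R^2\ge0$ or $R$ is an embedded $(-1)$-sphere. Let $\cE$ be the set of holomorphic $(-1)$-spheres.

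An effective class that is nonnegative on each of its components is nonnegative on every effective class. Since $K$ is effective, we obtain:
\begin{equation}\label{nef}
\text{if an effective class $Z$ is nonnegative on its components, then }K\cdot Z\ge0.
\end{equation}
In particular, distinct members of $\cE$ are disjoint. Each of them is a component of the curve representing $K$, because $K\cdot E=-1$. Thus $\cE$ is finite.

Put $N=p+2$. Denote the central sphere by $\Gamma_0$, and the spheres of the long leg by $\Gamma_1,\dots,\Gamma_N$. So $\Gamma_j^2=-2$ for $0<j<N$, and $\Gamma_N^2=-N$. Denote the short legs by $L_2,L_3,L_6$, where $L_d^2=-d$. We say that $E\in\cE$ is \emph{attached at $v$} if $E\cdot v=1$ and $E$ is disjoint from the other spheres of $\Gamma$.

\begin{lem}\label{count}
At most $w_v-1$ spheres are attached at $v$. This bound is not attained at all three of $L_2,L_3,L_6$.
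\end{lem}

\begin{proof}
If $w_v$ spheres are attached at $v$, let $Z$ be the sum of $v$ and these spheres. If $d-1$ spheres are attached at each $L_d$, let $Z$ be the sum of $\Gamma_0,L_2,L_3,L_6$ and all these spheres. In both cases $Z$ has intersection number $0$ with each of its components and $K\cdot Z=-2$. This contradicts \eqref{nef}.
\end{proof}

Define numbers $\ell(v)$ and rational classes $\Delta,\Theta$ by
\begin{gather*}
\ell(L_d)=\frac1{dN},\qquad \ell(\Gamma_j)=\frac{j+1-N}{N},\qquad \Delta=\sum_v(1-\ell(v))\,v,\\
\Theta=\frac1{N^2}\Bigl(\sum_{d}\frac1dL_d+\sum_{j=0}^N(j+1)\Gamma_j\Bigr).
\end{gather*}
Using $\frac12+\frac13+\frac16=1$, one checks that $\Delta\cdot v=2-w_v$ for all $v$. Hence
\[
K_{\widehat M}=\bar K=K+\Delta .
\]
Likewise $\Theta\cdot\Gamma_N=-1$, and $\Theta\cdot v=0$ for every other $v$. The $\ell(v)$ are the log discrepancies of the singularity, and the argument below is modeled on the study of $K$-negative curves in degenerations of surfaces (compare \cite{CU}). Note that $\ell(v)\le\frac12$ for all $v$, and that $\ell(v)>0$ only for $v=L_2,L_3,L_6,\Gamma_N$.

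Let $\cE_0\subset\cE$ consist of the spheres disjoint from $\Gamma$. Each $E\in\cE_0$ can be isotoped into $P$, so it is also a smooth $(-1)$-sphere in $\widehat M$. By the blow-up formula, $K_{\widehat M}-2E$ is a basic class. Since $E^2=-1$, it follows that
\[
E\equiv e_i\pmod{\mathbb ZF}\quad\text{for some }i.
\]
Let $I$ be the set of indices that do \emph{not} arise in this way.

The set $I$ is nonempty. Otherwise, by \eqref{canonical}, the class $K_{\widehat M}$ would be an integral combination of surfaces disjoint from $Y$, and so $c_1(\xi_\Gamma)$ would vanish. But $c_1(\xi_\Gamma)\ne0$, because $\Delta$ does not have integer coefficients.

For each $i\in I$, fix a holomorphic curve representing $\alpha_i$. Let $n_i(v)$ be the number of its components that are attached at $v$.

\begin{lem}\label{components}
Let $i\in I$. Every component of $\alpha_i$ is disjoint from $F$ or equal to $F$, and every component belonging to $\cE$ has multiplicity $1$. Moreover,
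\[
n_i(\Gamma_N)=N-1\qquad\text{and}\qquad\sum_d\frac{n_i(L_d)}d\ge1 .
\]
\end{lem}

\begin{proof}
We have $\alpha_i\cdot F=e_i\cdot F=0$, and $F$ is nonnegative on every curve. This proves the first assertion. In particular, no $\sigma_j$ is a component.

The inverse of the intersection matrix of $\Gamma$ has negative entries, and $\omega\cdot v>0$ for all $v$. Hence $[\omega]=\bar\omega-\sum c_vv$ with all $c_v>0$. By Lemma~\ref{cap}(1), the class $\bar\omega$ is a linear combination of $F$ and the $\sigma_j$. If $E\in\cE$ is a component of $\alpha_i$, then $\bar\omega\cdot E\ge\omega\cdot E>0$. Since $E\cdot F=0$, we get $E\cdot\sigma_j>0$ for some $j$. All components meet $\sigma_j$ nonnegatively, and $\alpha_i\cdot\sigma_j=e_i\cdot\sigma_j\le1$. Thus $E$ has multiplicity $1$.

Now consider the class
\[
\kappa=K+\Delta-\sum_{E\in\cE_0}E\ \in\ \Gamma^\perp .
\]
Since $i\in I$, equation \eqref{canonical} gives $\kappa\cdot\alpha_i=\kappa\cdot e_i=-1$. We evaluate $\kappa$ on a component $R$ of $\alpha_i$.
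\begin{itemize}
\item If $R\subset\Gamma$ or $R\in\cE_0$, then $\kappa\cdot R=0$.
\item If $R^2\ge0$, then $\kappa\cdot R\ge0$, because $K-\sum_{\cE_0}E$ is effective and $\Delta$ has positive coefficients.
\item If $R\in\cE$ and $\sum_vR\cdot v\ge2$, then $\kappa\cdot R=-1+\Delta\cdot R\ge0$.
\item If $R\in\cE$ is attached at $v$, then $\kappa\cdot R=-\ell(v)$.
\end{itemize}
Keeping only the negative contributions, we obtain
\[
n_i(\Gamma_N)+\sum_d\frac{n_i(L_d)}{d}\ \ge\ N .
\]
By Lemma~\ref{count}, $n_i(\Gamma_N)\le N-1$ and $\sum_dn_i(L_d)/d<\frac12+\frac23+\frac56=2$. Both remaining assertions follow.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Since $I$ is nonempty, Lemmas~\ref{count} and~\ref{components} show that exactly $N-1$ spheres $E_1,\dots,E_{N-1}$ are attached at $\Gamma_N$. Each of them occurs with multiplicity $1$ in every $\alpha_i$ with $i\in I$. Put
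\[
y=\sum_{l=1}^{N-1}\bar E_l=E_1+\dots+E_{N-1}+(N-1)\Theta\ \in\ \Gamma^\perp .
\]
Then $y\cdot F=0$, and
\begin{equation}\label{negative}
K_{\widehat M}\cdot y=\sum_l(K+\Delta)\cdot E_l=-\frac{N-1}{N}<0 .
\end{equation}

We compute the same number using \eqref{canonical}. If $i\notin I$, then $y\cdot e_i=0$, because the spheres in $\cE_0$ are disjoint from $\Gamma$ and from the $E_l$. Now let $i\in I$. We have
\[
y\cdot E_l=-1+\frac{(N-1)(N+1)}{N^2}=-\frac1{N^2},
\qquad y\cdot E=\frac{N-1}{dN^2}\quad\text{if $E$ is attached at }L_d .
\]
The class $y$ vanishes on the spheres of $\Gamma$ and is nonnegative on all other irreducible curves except the $E_l$. By Lemma~\ref{components},
\[
y\cdot e_i=y\cdot\alpha_i\ \ge\ \frac{N-1}{N^2}\Bigl(-1+\sum_d\frac{n_i(L_d)}d\Bigr)\ \ge\ 0 .
\]
Hence $K_{\widehat M}\cdot y=\sum_i e_i\cdot y\ge0$, which contradicts \eqref{negative}. So $M$ has no PALF of genus at most $1$. Proposition~\ref{milnor} provides a PALF of genus $2$ on the Milnor fiber.
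\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \cite{BS,BPSS}, the graph $\Gamma$ is on the list in the introduction. Proposition~\ref{milnor} gives relations involving the Milnor fiber, of genus $0$ when there is no bad vertex, of genus $1$ for (d)--(j), and of genus $2$ for $\cC_p$. Proposition~\ref{plumbing} and the words derived from \eqref{relB} and \eqref{relA} give genus-$1$ relations for $\cB_p$ and $\cA_p$.

If $\Gamma$ has a bad vertex, then the open book of any $\Q$HD relation supports $\xi_\Gamma$, by Lemma~\ref{contact}. This contact structure is not planar \cite{GGP}, so $g(\Gamma)\ge1$. Finally, $g(\cC_p)\ge2$ by Theorem~\ref{obstruction}.
\end{proof}

\end{document}
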